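# A Komlós–Major–Tusnády theorem for the Sine$_\beta$ process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Dymov proved a functional limit theorem, in the sense of weak convergence, for the integrated counting function of the sine process. We prove a strong approximation theorem with an error of optimal order, for the Sine$_\beta$ process with any $\beta>0$. On a single probability space, the integrated counting function equals a Gaussian process plus a random linear function, up to an error $O(\log T)$ on $[0,T]$ with exponential tails. No coupling achieves $o(\log T)$. As a consequence, the process in the Bufetov–Dymov theorem converges in the uniform norm at the exact rate $\log N/N$.

## 1. Introduction

Fix $\beta>0$. Let $\mu$ be the counting measure of the Sine$_\beta$ process of intensity one [KS, VV]. The case $\beta=2$ is the determinantal sine process. Put
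$$Z(t)=\int_0^t\big(\mu(0,s]-s\big)\,ds,\qquad t\ge0 .$$
For fixed $\tau\in(0,1]$ and $N\ge2$, define
$$\eta^N=\frac{\pi}{\sqrt{\log N}}\,\frac{Z(N\tau)}{N\tau},\qquad 
\mathsf z^N(t)=\frac1N\Big(Z(Nt)-\frac t\tau Z(N\tau)\Big),\quad 0\le t\le1 .$$

### 1.1. Known results

The main theorem of Bufetov and Dymov [BD] states that, for $\beta=2$, the pair $(\eta^N,\mathsf z^N)$ converges in law in $\mathbb R\times C[0,1]$. The limit consists of an $\mathcal N(0,1/2)$ variable and an independent, explicit Gaussian process. They use intensity $1/\pi$, which replaces $N$ by $N/\pi$ and multiplies $\eta^N$ by $1+O(1/\log N)$.

The closest related results are the following.

* Leblé [Le] and Lambert [La] proved the central limit theorem for smooth linear statistics of Sine$_\beta$, for all $\beta$.
* Gorbunov [Go] proved it for $H^{1/2}$ test functions when $\beta\le2$, with a sub-Gaussian bound and, for $H^1$ functions, a rate. With the tightness argument of [BD], this gives weak convergence of $\mathsf z^N$ for $\beta\le 2$. Rates for a single linear statistic at $\beta=2$ are due to Bufetov [Bu].
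* Bourgade, Sodin and Zeitouni [BSZ] proved an optimal local law for Sine$_\beta$, and logarithmic asymptotics for exponential moments of its logarithmic potential.
* For circular ensembles, there are quantitative normal approximations for a growing number of traces [We, JL], and an almost surely convergent coupling with a Gaussian field [CN, Li].
* Lambert and Paquette [LP] coupled the characteristic polynomial of the Gaussian $\beta$-ensemble with a Gaussian analytic function away from the spectrum.

To my knowledge, neither an almost sure version of the theorem of [BD] nor a rate of convergence in $C[0,1]$ was known, even for $\beta=2$.

### 1.2. New results

Call a finitely supported real measure $\lambda$ on $\mathbb R$ *balanced* if it annihilates affine functions. Write $\hat\lambda(k)=\int e^{iku}\lambda(du)$. For balanced measures put
$$[\lambda,\lambda']:=\frac1{\pi^2\beta}\operatorname{Re}\int_0^\infty\hat\lambda(k)\overline{\hat\lambda'(k)}\,\frac{dk}{k^3}
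=\iint\theta(u-v)\,\lambda(du)\lambda'(dv),\qquad \theta(u)=\frac{u^2\log|u|}{2\pi^2\beta}. \tag{1}$$
The equality follows from two integrations by parts and Frullani's integral. The form (1) is *scale invariant*: it is unchanged when every $\delta_u$ is replaced by $N^{-1}\delta_{Nu}$.

Let $\lambda_t=\delta_t-(1-t)\delta_0-t\delta_1$. Let $G$ be the continuous centred Gaussian process on $[0,\infty)$ with $\mathbb E\,G(s)G(t)=[\lambda_s,\lambda_t]$. It is a primitive of the log-correlated Gaussian field, normalised by $G(0)=G(1)=0$.

Throughout, $c,C>0$ are constants that may change from line to line. They depend only on $\beta$, except in Corollary 2 and its proof, where they may also depend on $\tau$ and $p$.

**Theorem 1.** *Let $\beta>0$.*

*(a) There is a probability space carrying $\mu$, $G$ and a real random variable $\Lambda$, with $\mathbb Ee^{c|\Lambda|}\le C$, such that for all $T\ge2$ and $u\ge0$,*
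$$\mathbb P\Big(\sup_{0\le t\le T}|Z(t)-G(t)-\Lambda t|>C\log T+u\Big)\le e^{-cu}.$$
*In particular, $Z(t)=G(t)+\Lambda t+O(\log t)$ almost surely as $t\to\infty$.*

*(b) For every coupling of $\mu$ and $G$, almost surely,*
$$\liminf_{T\to\infty}\frac1{\log T}\,\inf_{a,b\in\mathbb R}\ \sup_{0\le t\le T}|Z(t)-G(t)-a-bt|\ \ge\ \frac{\log2}{2\pi^2\beta}.$$

This is the analogue for Sine$_\beta$ of the Komlós–Major–Tusnády theorem for random walks [KMT]. The optimal constant in front of $\log T$ is not determined here.

Let $\mathsf z(t)=G(t)-\frac t\tau G(\tau)$, and let $\eta\sim\mathcal N(0,1/\beta)$ be independent of $\mathsf z$. For $\beta=2$ this pair is the limit in [BD]. Write $\mathcal W_p$ and $d_{\rm P}$ for the Wasserstein and Prokhorov distances between laws, with the uniform norm on $C[0,1]$.

**Corollary 2.** *Let $\beta>0$ and $1\le p<\infty$.*

*(i) As $N\to\infty$,*
$$\mathcal W_p(\mathsf z^N,\mathsf z)\asymp d_{\rm P}(\mathsf z^N,\mathsf z)\asymp\frac{\log N}N .$$

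*(ii) In $\mathbb R\times C[0,1]$, we have $\mathcal W_2\big((\eta^N,\mathsf z^N),(\eta,\mathsf z)\big)\asymp(\log N)^{-1/2}$.*

*(iii) One can couple $\mu$ with a standard Brownian motion $B$ so that, almost surely,*
$$\frac{Z(t)}t=\frac{B(\log t)}{\pi\sqrt\beta}+O\big(\sqrt{\log\log t}\big).$$
*Consequently, almost surely,*
$$\limsup_{t\to\infty}\frac{Z(t)}{t\sqrt{2\log t\,\log\log\log t}}=\frac1{\pi\sqrt\beta}.$$

Part (ii) contains the main theorem of [BD].

Theorem 1(a) follows from a non-asymptotic result for the circular $\beta$-ensemble. Let $\mathbb T=\mathbb R/n\mathbb Z$. Let $\mathbf x=(x_1,\dots,x_n)\in\mathbb T^n$ have the law $\mathbb P_n$ with density proportional to
$$\prod_{j<l}\big|\sin\big(\pi(x_j-x_l)/n\big)\big|^\beta .$$
Let $\mu_n$ be the corresponding $n$-periodic counting measure on $\mathbb R$. In all sums, frequencies range over $\frac{2\pi}n\mathbb Z$. Put $e_k(x)=e^{-ikx}$, $p_k=\sum_je_k(x_j)$ for $k\neq0$, and $p_0=0$.

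Let $\xi_k$, $k>0$, be independent rotation-invariant complex Gaussians with $\mathbb E|\xi_k|^2=nk/(\pi\beta)$. Define
$$F(z)=-\frac{2\pi i}n\sum_{k>0}\frac{p_k}{k^2}e^{ikz},\qquad \Gamma(z)=-\frac{2\pi i}n\sum_{k>0}\frac{\xi_k}{k^2}e^{ikz}.$$
Both functions are analytic in $\mathbb H=\{\operatorname{Im}z>0\}$ and continuous on its closure. The function $-F'(z)=\sum_j\log(1-e^{2\pi i(z-x_j)/n})$ is the logarithm of the characteristic polynomial. On the real line, $\frac1\pi\operatorname{Im}F$ has distributional second derivative $\mu_n-dx$.

**Theorem 3.** *For every $n\ge1$ there is a coupling of $F$ and $\Gamma$ with the following properties. Put $D=F-\Gamma$. For all $z\in\mathbb H$ with $y=\operatorname{Im}z$, all $\ell>0$ and all $T\ge1$,*
$$\mathbb E\exp\big(c\,y\,|D'(z)|\big)\le C,\tag{2}$$
$$\mathbb E\exp\big(c\,|D(z+\ell)-D(z)|\big)\le C(1+\ell/y),\tag{3}$$
$$\mathbb E\exp\Big(c\sup_{0\le t\le T}|D(t)-D(0)|\Big)\le CT^2.\tag{4}$$
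*The constants do not depend on $n$.*

### 1.3. Method

We couple stationary Dyson Brownian motion with an Ornstein–Uhlenbeck process and compare the two along straight characteristics. The Ornstein–Uhlenbeck limit of Dyson's model goes back to Spohn [Sp]. The use of characteristics follows [HL, Bo]. Gaussian approximation through martingale couplings appears, for example, in [EMZ].

Two ingredients give the sharp order.

* The first is a bound for the Stieltjes transform by the Dirichlet form, on all scales at once (Proposition 4). Its proof uses the loop equation, in the spirit of [BMP]. We combine it with the Feynman–Kac bound familiar from hydrodynamic limits [KL].
* The second is an explicit paraproduct that turns the Brownian motions driving the particles into a white noise, with a small error (Section 4).

Apart from textbook results, we use two theorems: the existence of circular Dyson Brownian motion [CL], and the convergence of $\mu_n$ to $\mu$ [KS]. They are stated in Sections 5 and 7.

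## 2. Identities on the circle

Fix $n$. Put $\operatorname{ct}(u)=\frac\pi n\cot\frac{\pi u}n$ and $\partial_j=\partial/\partial x_j$. For $z\in\mathbb H$ and $x\in\mathbb R$, let $q=e^{2\pi i(z-x)/n}$ and
$$f_z(x)=\frac{2\pi i}n\sum_{k>0}e^{ikz}e_k(x)=\frac{2\pi i}n\,\frac q{1-q}=\operatorname{ct}(x-z)-\frac{\pi i}n .$$
Set
$$w(z)=F''(z)=\sum_jf_z(x_j),\qquad m(z)=w(z)+\pi i .$$
Then $\partial_jF'(z)=-f_z(x_j)$. The partial fraction expansion of the cotangent gives $m(z)=\mathrm{p.v.}\int(x-z)^{-1}\mu_n(dx)$. With $y=\operatorname{Im}z$, we therefore have
$$\operatorname{Im}m=y\int\frac{\mu_n(dx)}{|x-z|^2}>0,\qquad |w'|\le\sum_j|\partial_jw|\le\frac{\operatorname{Im}m}y,\qquad |f_z(x)|\le\frac{2\pi/n}{e^{2\pi y/n}-1}\le\frac1y.\tag{5}$$

Let $z'\in\mathbb H$, with corresponding $q'$ and $y'$. The product $q\overline{q'}=e^{2\pi i(z-\overline{z'})/n}$ does not depend on $x$, and
$$\frac{1-q\overline{q'}}{(1-q)(1-\overline{q'})}=\frac12\Big(\frac{1+q}{1-q}+\frac{1+\overline{q'}}{1-\overline{q'}}\Big).$$
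Hence
$$\Big|\sum_jf_z(x_j)\overline{f_{z'}(x_j)}\Big|=\frac{2\pi}n\Big|\frac{q\overline{q'}}{1-q\overline{q'}}\Big|\,\big|m(z)-\overline{m(z')}\big|\le\frac{|m(z)|+|m(z')|}{y+y'}.\tag{6}$$

The generator of Dyson Brownian motion is
$$L=\frac1\beta\sum_j\partial_j^2+\sum_{j\ne l}\operatorname{ct}(x_j-x_l)\,\partial_j .$$
For every $\beta>0$, the density of $\mathbb P_n$ is absolutely continuous in each variable and has integrable derivatives. So for smooth functions $g_1,g_2$ on $\mathbb T^n$,
$$\mathbb E[g_1Lg_2]=-\frac1\beta\,\mathbb E\sum_j\partial_jg_1\,\partial_jg_2 .\tag{7}$$

Let $k=2\pi r/n>0$ and $u_j=e^{-2\pi ix_j/n}$, so that $\operatorname{ct}(x_j-x_l)=\frac{\pi i}n\frac{u_l+u_j}{u_l-u_j}$. Symmetrising in $j,l$ gives
$$\sum_{j\ne l}\operatorname{ct}(x_j-x_l)\partial_jp_k=-\frac{\pi k}{2n}\sum_{j\ne l}\Big(u_j^r+u_l^r+2\sum_{a=1}^{r-1}u_j^au_l^{r-a}\Big).$$
Add and subtract the terms $j=l$, and put $\gamma=\frac1\beta-\frac12$. This yields
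$$Lp_k=-\pi kp_k-\frac{\pi k}n\sum_{0<k'<k}p_{k'}p_{k-k'}-\gamma k^2p_k .$$
Since $F'(z)=\frac{2\pi}n\sum_{k>0}k^{-1}p_ke^{ikz}$, we obtain
$$LF'(z)=\pi i\,w(z)+\rho(z),\qquad \rho:=\tfrac12w^2+\gamma w' .\tag{8}$$

For fixed $n$, the functions $f_z$, $w(z)$ and $\rho(z)$ decay exponentially as $\operatorname{Im}z\to\infty$, uniformly in $\mathbf x$. This justifies the contour shifts and exchanges of integrals below.

## 3. An energy inequality

Let $\mathcal P$ be the space of real symmetric trigonometric polynomials on $\mathbb T^n$. In Sections 3 and 4 we fix $\psi\in\mathcal P$ with $\mathbb E\psi^2=1$. No constant depends on $\psi$. Write
$$\mathbb E_\psi Y=\mathbb E[\psi^2Y],\qquad \|Y\|_\psi=(\mathbb E_\psi|Y|^2)^{1/2},\qquad \mathcal E(\psi)=\frac1\beta\mathbb E|\nabla\psi|^2,$$
and
$$\mathcal E_h=\mathcal E(\psi)+\frac1h,\qquad \alpha(y)=\max_{x\in\mathbb R}\|w(x+iy)\|_\psi .$$

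**Proposition 4.** *For every $h>0$,*
$$\int_h^\infty\alpha(y)^2\,dy\le C\,\mathcal E_h .$$

*Proof.* Let $b(z)=\overline{w(z)}/(m(z)+\pi i)$, which is a smooth function of $\mathbf x$. Since $\operatorname{Im}m>0$, we have $|m+\pi i|\ge\max(\pi,|m|,|w|)$. Therefore
$$|b|\le\frac{|w|}\pi,\qquad |b||m|\le|w|,\qquad |\partial_jb|\le\frac{2|\partial_jw|}{|m+\pi i|}.\tag{9}$$
Together with (5), these bounds give
$$|bw'|\le\frac{|w|}y,\qquad \Big|\sum_jf_z(x_j)\partial_jb\Big|\le\frac2{y^2}.$$

By (8), $b\,LF'=\frac12|w|^2+\gamma bw'$. Apply (7) with $g_1=\psi^2b$ and $g_2=F'(z)$. Using $|\gamma||w|/y\le\frac14|w|^2+\gamma^2/y^2$, we get
$$\frac14\,\mathbb E_\psi|w(z)|^2\le\frac{\gamma^2+2/\beta}{y^2}+\frac2\beta\operatorname{Re}\mathbb E\Big[\psi\sum_jb(z)f_z(x_j)\,\partial_j\psi\Big].\tag{10}$$

For each $y$, choose a point $z(y)$ of imaginary part $y$ at which $\alpha(y)$ is attained. Taking the smallest possible real part in $[0,n]$ makes this a Borel function of $y$. It does not depend on $\mathbf x$. Put
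$$Q=\int_h^\infty|w(z(y))|^2dy,\qquad v_j=\int_h^\infty b(z(y))f_{z(y)}(x_j)\,dy .$$
Hilbert's inequality says that the kernel $1/(y+y')$ has norm $\pi$ on $L^2(0,\infty)$. By this inequality, (6) and (9),
$$\sum_j|v_j|^2\le\frac2\pi\int_h^\infty\!\!\int_h^\infty\frac{|w(z(y))|\,|w(z(y'))|}{y+y'}\,dy\,dy'\le2Q .$$

Integrate (10) along $z(y)$ and apply Cauchy–Schwarz:
$$\frac14\,\mathbb E_\psi Q\le\frac Ch+\frac2\beta\,(2\mathbb E_\psi Q)^{1/2}\big(\beta\mathcal E(\psi)\big)^{1/2}\le\frac Ch+\frac18\mathbb E_\psi Q+\frac{16}\beta\mathcal E(\psi).$$
Since $\mathbb E_\psi Q=\int_h^\infty\alpha^2$ is finite, the claim follows. ∎

The function $e^{-2\pi iz/n}w(z)$ is bounded and analytic in each half-plane $\operatorname{Im}z\ge y>0$. Its Poisson representation and Minkowski's inequality give
$$\alpha(y')\le e^{-2\pi(y'-y)/n}\alpha(y),\qquad y'\ge y.\tag{11}$$
In particular, $h\alpha(h)^2\le2\int_{h/2}^h\alpha^2\le C\mathcal E_h$. Since $1/h\le\mathcal E_h$, this implies $\alpha(h)\le C\mathcal E_h$. Cauchy's formula gives $\|w'(z)\|_\psi\le2\alpha(h/2)/h$ when $\operatorname{Im}z=h$. Altogether,
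$$h\,\alpha(h)^2+\alpha(h)+h\,\|w'(z)\|_\psi\le C\mathcal E_h,\qquad \operatorname{Im}z=h.\tag{12}$$

## 4. Comparing the particle noise with white noise

Let $\mathcal H$ be the real space $L^2(\mathbb T,dx)$, with norm $\|\cdot\|$. Real operators are extended complex-linearly, and scalar products bilinearly. Write $f(\mathbf x)=(f(x_1),\dots,f(x_n))$.

Let $\chi(k,l)$ equal $1$, $\frac12$ or $0$ according as $|l|<|k|$, $|l|=|k|$ or $|l|>|k|$. Define an operator $M=M(\mathbf x)$ by
$$Me_k=\frac1n\sum_l\chi(k,l)\,p_{k+l}\,e_{-l}.$$
It maps real functions to real functions. It extends to smooth functions, because $\|Me_k\|$ grows at most polynomially in $k$.

We have $\langle Me_k,e_l\rangle+\langle e_k,Me_l\rangle=p_{k+l}$. So every real smooth $f$ satisfies $2\langle Mf,f\rangle=|f(\mathbf x)|^2-\|f\|^2$. Equivalently,
$$\|f+Mf\|^2=|f(\mathbf x)|^2+\|Mf\|^2.\tag{13}$$

**Lemma 5.** *There is a linear isometry $U(\mathbf x)$ from $\mathcal H$ into $\mathbb R^n\oplus\mathcal H\oplus\mathcal H$, Borel in $\mathbf x$, such that for all smooth $f$ the vector $\Theta f:=(f(\mathbf x),0,0)-Uf$ satisfies*
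$$\|\Theta f\|\le2\|Mf\|.$$

*Proof.* By (13), the rule $U(f+Mf)=(f(\mathbf x),Mf,0)$ defines an isometry on the closure of the range of $I+M$. On the orthogonal complement of this range put $Uv=(0,0,v)$. Measurability follows by applying the Gram–Schmidt procedure to the images under $I+M$ of the real trigonometric basis. Finally,
$$\Theta f=UMf-(0,Mf,0),$$
and each of the two terms has norm $\|Mf\|$. ∎

The next proposition bounds both errors that will arise in the coupling: the drift $\rho$ and the noise error.

**Proposition 6.** *Let $\operatorname{Im}z=h>0$ and $\ell>0$. Then*
$$\mathbb E_\psi\big[h\,|\rho(z)|+h^2\|Mf_z\|^2\big]\le C\mathcal E_h,\tag{14}$$
$$\mathbb E_\psi\bigg[\Big|\int_z^{z+\ell}\rho(\zeta)d\zeta\Big|+\Big\|\int_z^{z+\ell}Mf_\zeta\,d\zeta\Big\|^2\bigg]\le C\,\frac\ell{\ell+h}\,\mathcal E_h.\tag{15}$$

*Proof.* **Step 1: a formula for $Mf_\zeta$.** Put $k'=k+l$ in the definition of $M$. This gives
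$$Mf_\zeta(x)=\frac{2\pi i}{n^2}\sum_{k'>0}p_{k'}e^{ik'x}\ {\sum_{k\ge k'/2}}^{\!\!\prime}\ e^{ik(\zeta-x)},$$
where the prime means that a term $k=k'/2$ has weight $\frac12$. Let $s=e^{\pi i(\zeta-x)/n}$ and $k'=2\pi r/n$. Treating even and odd $r$ separately, the inner sum equals
$$\frac{s^r}4\Big(\frac{1+s}{1-s}+(-1)^r\,\frac{1-s}{1+s}\Big).$$
Since $e^{ik'x}s^r=e^{ik'(\zeta+x)/2}$, we obtain
$$Mf_\zeta(x)=R_\zeta(x)+R_\zeta(x+n),\qquad R_\zeta(x)=\frac1{4n}\,\frac{1+s}{1-s}\,w\Big(\frac{\zeta+x}2\Big).$$
The function $R_\zeta$ is $2n$-periodic.

**Step 2: a pointwise bound.** Let $\zeta=a+iy$ and $x=a+u$, with $|u|\le n$. Then $|1-s|\ge c\min\big(1,(|u|+y)/n\big)$. By (11),
$$\|R_\zeta(a+u)\|_\psi\le C\,\frac{2+y/n}{|u|+y}\,\alpha(y/2)\le C\,\frac{\alpha(y/4)}{|u|+y}.$$
If $|u|\le n/2$, one of the numbers $u\pm n$ has modulus in $[|u|,n]$. Hence
$$\|Mf_{a+iy}(a+u)\|_\psi\le C\,\frac{\alpha(y/4)}{|u|+y},\qquad |u|\le n/2.\tag{16}$$

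**Step 3: conclusion.** Square (16) and integrate in $u$. This gives $\mathbb E_\psi\|Mf_z\|^2\le C\alpha(h/4)^2/h$. Now (14) follows from (12), since $\mathcal E_{h/4}\le4\mathcal E_h$.

For $\ell\le h$, (15) follows from (14) and Minkowski's inequality.

For $\ell>h$, Cauchy's theorem replaces the segment by the two vertical rays starting at $z$ and $z+\ell$. Consider such a ray, starting at $a+ih$. Proposition 4 and (12) give
$$\mathbb E_\psi\Big|\int_h^\infty\rho(a+iy)\,dy\Big|\le\frac12\int_h^\infty\alpha^2+|\gamma|\alpha(h)\le C\mathcal E_h .$$
By (16), the inequalities of Minkowski and Hilbert, and Proposition 4,
$$\mathbb E_\psi\Big\|\int_h^\infty Mf_{a+iy}\,dy\Big\|^2\le C\int_{\mathbb R}\Big(\int_h^\infty\frac{\alpha(y/4)}{|u|+y}\,dy\Big)^2du\le C\int_h^\infty\alpha(y/4)^2dy\le C\mathcal E_h .$$
This proves (15). ∎

## 5. Dyson Brownian motion

Cépa and Lépingle [CL] proved the following. For every $\beta>0$ and every starting point in $\{x_1\le\dots\le x_n\le x_1+n\}$, the system
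$$dx_j=\sqrt{2/\beta}\,dB_j+\sum_{l\ne j}\operatorname{ct}(x_j-x_l)\,dt\tag{17}$$
has a unique strong solution $\mathbf x_t$ staying in this set, with drift almost surely locally integrable in time. This includes the range $\beta<1$, where particles collide.

We check reversibility directly. For $P\in\mathcal P$, the Laurent polynomial $(\partial_j-\partial_l)P$ is divisible by $u_j-u_l$. Hence $L$ preserves each finite-dimensional subspace of $\mathcal P$ defined by a bound on the degree in every variable. Itô's formula then gives
$$\mathbb E[P(\mathbf x_{t+s})\mid\mathcal F_t]=(e^{sL}P)(\mathbf x_t).$$
Since $\mathcal P$ is dense in the continuous symmetric functions, the unordered configuration is a Feller process. By (7) it is reversible with respect to $\mathbb P_n$. The space $\mathcal P$ is dense and invariant under the semigroup, so it is a core for the self-adjoint generator on the symmetric functions in $L^2(\mathbb P_n)$.

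From now on the initial configuration has law $\mathbb P_n$.

**Lemma 7** (Feynman–Kac bound; cf. [KL, Appendix 1]). *Let $V_t(\mathbf x)$ be real, symmetric in $\mathbf x$ and continuous on $[0,S]\times\mathbb T^n$. Let $g$ be continuous on $[0,S]$. Suppose that*
$$\mathbb E_\psi V_t\le\mathcal E(\psi)+g(t)$$
*for all $t$ and all $\psi\in\mathcal P$ with $\mathbb E\psi^2=1$. Then*
$$\mathbb E\exp\int_0^SV_t(\mathbf x_t)\,dt\le\exp\int_0^Sg(t)\,dt .$$

*Proof.* Since $\mathcal P$ is a core, the self-adjoint operator $L+V_t$ is bounded above by $g(t)$. So $\|e^{\delta(L+V_t)}\|\le e^{\delta g(t)}$ for $\delta>0$.

Partition $[0,S]$ into intervals of length $\delta$, and freeze $V$ at their left endpoints $t_j$. By the Feynman–Kac formula and the Markov property, the corresponding expectation is
$$\Big\langle1,\prod_je^{\delta(L+V_{t_j})}1\Big\rangle_{L^2(\mathbb P_n)}\le \exp\Big(\delta\sum_jg(t_j)\Big).$$
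Let $\delta\to0$. ∎

## 6. Proof of Theorem 3

We use the norm $\|Y\|_*=\sup_{p\ge1}p^{-1}\|Y\|_{L^p}$. A bound $\|Y\|_*\le C$ is equivalent, up to a change of constants, to $\mathbb Ee^{c|Y|}\le C$.

### 6.1. The coupling

Run (17) up to time $S=n^2$. A subscript $t$ on $F$, $\rho$, $U$ or $\Theta$ means evaluation at $\mathbf x_t$.

Adjoin to $(B_1,\dots,B_n)$ two independent cylindrical Brownian motions on $\mathcal H$. This gives a cylindrical Brownian motion $\mathbf B$ on $\mathbb R^n\oplus\mathcal H\oplus\mathcal H$. Set
$$W_t(v)=\int_0^t\langle U_sv,d\mathbf B_s\rangle,\qquad v\in\mathcal H .$$
Each $U_s$ is an isometry. By Lévy's characterisation, $W$ is a cylindrical Brownian motion on $\mathcal H$.

Let $(\xi_k^0)$ be a copy of $(\xi_k)$ independent of everything so far, with associated function $\Gamma_0$. Define
$$\xi_k=e^{-\pi kS}\xi_k^0-ik\sqrt{2/\beta}\int_0^Se^{-\pi k(S-t)}\,dW_t(e_k).$$
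The processes $W(e_k)$, $k>0$, are independent complex Brownian motions with $\mathbb E|W_t(e_k)|^2=nt$. So the $\xi_k$ are independent rotation-invariant Gaussians of variance
$$e^{-2\pi kS}\frac{nk}{\pi\beta}+\frac{2nk^2}\beta\cdot\frac{1-e^{-2\pi kS}}{2\pi k}=\frac{nk}{\pi\beta}.$$
We build $\Gamma$ from these variables and take $F=F_S$. Both have the required laws.

For $z\in\mathbb H$ put
$$z_t=z+\pi i(S-t),\qquad h_t=\operatorname{Im}z_t=y+\pi(S-t).$$
Apply Itô's formula to $F'_t(z_t)$. The motion of $z_t$ cancels the term $\pi iw$ in (8), so
$$F_S'(z)=F_0'(z_0)+\int_0^S\rho_t(z_t)\,dt-\sqrt{2/\beta}\int_0^S\sum_jf_{z_t}(x_j(t))\,dB_j .$$
By the definition of $\xi_k$,
$$\Gamma'(z)=\Gamma_0'(z_0)-\sqrt{2/\beta}\int_0^S\langle U_tf_{z_t},d\mathbf B_t\rangle .$$
Put $D_0=F_0-\Gamma_0$. Subtracting the last two identities gives
$$D'(z)=D_0'(z_0)+\int_0^S\rho_t(z_t)\,dt-\sqrt{2/\beta}\int_0^S\langle\Theta_tf_{z_t},d\mathbf B_t\rangle.\tag{18}$$

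### 6.2. Proof of (2) and (3)

Both $|D_0(z_0)|$ and $y|D_0'(z_0)|$ are bounded, for every $z\in\mathbb H$, by
$$J=\frac{2\pi}n\sum_{k>0}\frac{n+|\xi_k^0|}{k^2}e^{-\pi kS}.$$
Since $S=n^2$,
$$\|J\|_*\le Cn\sum_{r\ge1}\frac{n+\sqrt r}{r^2}e^{-2\pi^2rn}\le C.\tag{19}$$

Let $\mathcal M$ be a continuous complex martingale starting at $0$, and let $a>0$. Then
$$\mathbb Ee^{a|\mathcal M_S|}\le4\big(\mathbb Ee^{4a^2\langle\mathcal M,\overline{\mathcal M}\rangle_S}\big)^{1/2}.\tag{20}$$
Indeed, for a real continuous martingale $Y$ starting at $0$, Cauchy–Schwarz and the exponential supermartingale give $\mathbb Ee^{Y_S}\le(\mathbb Ee^{2\langle Y\rangle_S})^{1/2}$. Apply this to $\pm\sqrt2a\operatorname{Re}\mathcal M$ and $\pm\sqrt2a\operatorname{Im}\mathcal M$.

To prove (2), take
$$V_t=y|\rho(z_t)|+y^2\|Mf_{z_t}\|^2 .$$
By (14) and $y\le h_t$,
$$\mathbb E_\psi[cV_t]\le\frac y{h_t}\mathcal E_{h_t}\le\mathcal E(\psi)+\frac y{h_t^2}.$$
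Lemma 7 gives $\mathbb E\exp\big(c\int_0^SV_t(\mathbf x_t)dt\big)\le e^{1/\pi}$.

Multiply (18) by $y$. The drift term has modulus at most $\int_0^SV_t(\mathbf x_t)\,dt$. By Lemma 5, the bracket of the martingale term is at most $8/\beta$ times the same integral. Now (19), (20) and Hölder's inequality give (2), with a smaller $c$.

To prove (3), integrate (18) over $[z,z+\ell]$, using the stochastic Fubini theorem, and take
$$V_t=\Big|\int_{z_t}^{z_t+\ell}\rho(\zeta)\,d\zeta\Big|+\Big\|\int_{z_t}^{z_t+\ell}Mf_\zeta\,d\zeta\Big\|^2 .$$
By (15) and Lemma 7,
$$\mathbb E\exp\Big(c\int_0^SV_t(\mathbf x_t)\,dt\Big)\le\exp\int_0^S\frac{\ell\,dt}{h_t(\ell+h_t)}\le\Big(1+\frac\ell y\Big)^{1/\pi}.$$
The drift and the bracket are bounded by $\int_0^SV_t(\mathbf x_t)\,dt$ and $8/\beta$ times this integral, as before. The same argument gives (3).

### 6.3. Proof of (4)

For $j=2,3$,
$$\mathbb E|\Gamma^{(j)}(z)|^2=\frac2\beta\cdot\frac{2\pi}n\sum_{k>0}k^{2j-3}e^{-2ky}\le Cy^{2-2j}.\tag{21}$$
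Fix $a\in\mathbb R$ and put $\zeta=a+i$. By (2) and Cauchy's formula, $\|D'(\zeta)\|_*+\|D''(\zeta)\|_*\le C$. Since $w=D''+\Gamma''$, it follows that
$$\|w(\zeta)\|_*\le C.\tag{22}$$

Taylor's formula along the segment from $\zeta$ to $t\in[a,a+1]$ gives
$$\sup_{a\le t\le a+1}|D(t)-D(\zeta)|\le\sqrt2\,|D'(\zeta)|+2\int_0^1y\sup_{a\le x\le a+1}|D''(x+iy)|\,dy.\tag{23}$$
We bound the two parts of $D''=w-\Gamma''$ separately.

Let $z=x+iy$, with $a\le x\le a+1$ and $0<y\le1$. For real $u$ we have $|u-\zeta|\le C|u-z|/y$. By (5),
$$|w(z)-w(\zeta)|\le\sqrt2\int\frac{\mu_n(du)}{|u-z||u-\zeta|}\le\frac{C\operatorname{Im}m(\zeta)}y .$$
Thus $y|w(z)|\le C(1+|w(\zeta)|)$.

For $g(x)=\Gamma''(x+iy)$, use the elementary inequality
$$\sup_{[a,a+1]}|g|^2\le\int_a^{a+1}\big((1+y^{-1})|g|^2+y|g'|^2\big)dx .$$
By (21) and the Gaussian moment bounds, the right side has $L^p$ norm at most $Cp\,y^{-3}$. Hence $\big\|\sup_{[a,a+1]}|g|\big\|_*\le Cy^{-3/2}$.

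Since $\int_0^1y^{-1/2}dy<\infty$, these two bounds together with (22) and (23) give
$$\Big\|\sup_{a\le t\le a+1}|D(t)-D(a+i)|\Big\|_*\le C .$$
Combine this estimate at $a$ and at $0$ with (3) at $z=i$. By Hölder's inequality, for every integer $a\ge0$,
$$\mathbb E\exp\Big(c\sup_{a\le t\le a+1}|D(t)-D(0)|\Big)\le C(1+a).$$
Summing over $0\le a\le T$ proves (4). ∎

## 7. Proof of Theorem 1

### 7.1. The upper bound

Use the coupling of Theorem 3. Define $Z_n$ from $\mu_n$ in the same way as $Z$ is defined from $\mu$. Put
$$G_n(t)=\frac1\pi\int\operatorname{Im}\Gamma\,d\lambda_t,\qquad \Delta_n=\frac1\pi\operatorname{Im}D,\qquad \Lambda_n=Z_n(1)-\Delta_n(1)+\Delta_n(0).$$
The function $Z_n-\frac1\pi\operatorname{Im}F$ is affine on $[0,\infty)$. Integrating it against $\lambda_t$ gives
$$Z_n(t)-G_n(t)-\Lambda_nt=\Delta_n(t)-\Delta_n(0).\tag{24}$$
By (5), $|Z_n(1)|\le1+\mu_n[0,1]\le1+2\operatorname{Im}m(i)$. So (22) and (4) imply $\|\Lambda_n\|_*\le C$.

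The covariance of $G_n$ is
$$\mathbb E\,G_n(s)G_n(t)=\frac1{\pi^2\beta}\cdot\frac{2\pi}n\sum_{k>0}\frac{\operatorname{Re}\big(\hat\lambda_s(k)\overline{\hat\lambda_t(k)}\big)}{k^3}.$$
This is a Riemann sum converging to $[\lambda_s,\lambda_t]$. For $s,t\le T$ we have
$$k^{-3}|\hat\lambda_t(k)-\hat\lambda_s(k)|^2\le C_T|t-s|(1+k)^{-2}.$$
Hence $\mathbb E|G_n(t)-G_n(s)|^2\le C_T|t-s|$. The processes are Gaussian, so Kolmogorov's criterion gives $G_n\to G$ in law in $C[0,\infty)$.

By Killip and Stoiciu [KS], $\mu_n$ converges in law, in the vague topology, to the translation-invariant point process $\mu$. The triples $(\mu_n,G_n,\Lambda_n)$ are therefore tight. Let $(\mu,G,\Lambda)$ be a subsequential limit.

The map $\mu\mapsto Z\in C[0,\infty)$ is continuous at every measure with no atom at $0$. Almost surely $\mu$ has no such atom. By (24), (4) and Fatou's lemma,
$$\mathbb Ee^{c|\Lambda|}\le C,\qquad \mathbb E\exp\Big(c\sup_{0\le t\le T}|Z(t)-G(t)-\Lambda t|\Big)\le CT^2\quad\text{for all }T\ge1 .$$
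Markov's inequality gives the tail bound in (a). The Borel–Cantelli lemma along $T=2^j$ gives the almost sure bound.

### 7.2. The lower bound

Let
$$d_T=\inf\Big\{\sup_{[0,T]}|g-G|:\ g(t)+\tfrac12t^2\text{ is convex on }[0,T]\Big\}.$$
This quantity depends only on $G$ and is nondecreasing in $T$. Since $\mu$ is a positive measure, every function $Z(t)-a-bt$ is an admissible $g$. It therefore suffices to prove
$$\liminf_{T\to\infty}\frac{d_T}{\log T}\ge\frac{\log2}{2\pi^2\beta}\quad\text{almost surely.}\tag{25}$$

For $\ell>0$ and $j\ge1$ put
$$Y_j=\ell^{-1}\big(G((j+1)\ell)-2G(j\ell)+G((j-1)\ell)\big).$$
By (1), this is a stationary Gaussian sequence whose law does not depend on $\ell$. Its covariance is the fourth central difference of $\theta$, which tends to $0$ at infinity. Its variance is
$$\sigma^2=2\theta(2)=\frac{4\log2}{\pi^2\beta}.$$

Fix $\varepsilon\in(0,\frac12)$. Choose $j_0$ so that all correlations at lag at least $j_0$ are at most $\varepsilon$. Take $\ell=\frac\sigma2\sqrt{2\log T}$. Consider the positive multiples $j$ of $j_0$ with $(j+1)\ell\le T$; there are $T^{1-o(1)}$ of them.

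The Sudakov–Fernique comparison with independent variables of variance $(1-\varepsilon)\sigma^2$ gives
$$\mathbb E\max_j(-Y_j)\ge2\ell\big(\sqrt{1-\varepsilon}-o(1)\big).$$
By Gaussian concentration, there is $\delta=\delta(\varepsilon)>0$ such that, for large $T$, with probability at least $1-T^{-\delta}$ some such $j$ has $Y_j\le-2(1-\varepsilon)\ell$.

At that point, the second difference of $G$ with step $\ell$ is at most $-2(1-\varepsilon)\ell^2$. The second difference of any admissible $g$ is at least $-\ell^2$. Hence
$$d_T\ge\frac{(1-2\varepsilon)\ell^2}4=(1-2\varepsilon)\frac{\log2}{2\pi^2\beta}\log T .$$
Apply Borel–Cantelli along powers of $2$, use the monotonicity of $d_T$, and let $\varepsilon\to0$. This proves (25). ∎

## 8. Proof of Corollary 2

Work in the coupling of Theorem 1(a), and put
$$\tilde{\mathsf z}^N(t)=\frac1N\Big(G(Nt)-\frac t\tau G(N\tau)\Big).$$
By scale invariance, $\tilde{\mathsf z}^N$ has exactly the law of $\mathsf z$.

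**(i)** The term $\Lambda t$ cancels in $\mathsf z^N$, so
$$\|\mathsf z^N-\tilde{\mathsf z}^N\|_\infty\le\frac{1+1/\tau}N\sup_{t\le N}|Z(t)-G(t)-\Lambda t| .$$
Theorem 1(a) now gives both upper bounds.

For the lower bounds, let $\mathcal K_N$ be the closed set of $g\in C[0,1]$ for which $g(t)+Nt^2/2$ is convex. Then $\mathsf z^N\in\mathcal K_N$, while $\operatorname{dist}(\tilde{\mathsf z}^N,\mathcal K_N)\ge d_N/N$. By (25),
$$\mathbb P\big(\operatorname{dist}(\mathsf z,\mathcal K_N)\ge c\log N/N\big)\to1 .$$
This gives both lower bounds.

**(ii)** Let $A_N=G(N\tau)/(N\tau)$ and $v_N=\operatorname{Var}A_N$. By (1), $\operatorname{Var}G(t)=2(t-1)\theta(t)-2t\theta(t-1)$. Hence $v_N=(\pi^2\beta)^{-1}\log N+O(1)$. By Theorem 1(a),
$$\eta^N=\frac\pi{\sqrt{\log N}}\Big(A_N+\Lambda+O_{L^2}\Big(\frac{\log N}N\Big)\Big).\tag{26}$$

Put $\kappa_t(u)=\theta(u-t)-(1-\frac t\tau)\theta(u)-\frac t\tau\theta(u-\tau)$. By (1) and scale invariance,
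$$K_N(t):=\mathbb E[A_N\tilde{\mathsf z}^N(t)]=\frac{\kappa_t(\tau)-\kappa_t(0)}\tau-N\big(\kappa_t(1/N)-\kappa_t(0)\big).$$
Since $\theta\in C^1$, this is bounded uniformly in $N$ and $t\in[0,1]$.

Let $A_N'$ be a copy of $A_N$ independent of everything else, and set
$$\eta^*=\frac{A_N}{\sqrt{\beta v_N}},\qquad \mathsf z^*=\tilde{\mathsf z}^N+\frac{A_N'-A_N}{v_N}K_N .$$
The process $\tilde{\mathsf z}^N-A_NK_N/v_N$ is independent of $A_N$. So $(\eta^*,\mathsf z^*)$ has the law of $(\eta,\mathsf z)$. By (26) and the proof of (i), its $L^2$ distance from $(\eta^N,\mathsf z^N)$ is $O((\log N)^{-1/2})$. This is the upper bound.

For the lower bound take $t=\tau/2$. Then $\kappa_t(\tau)=\kappa_t(0)$, and so
$$K_N(t)\to-\kappa_t'(0)=-\frac{\tau\log2}{2\pi^2\beta}\neq0 .$$
For fixed $s$, since $\lambda_s$ is balanced,
$$\mathbb E[G(s)\tilde{\mathsf z}^N(t)]=N\int\kappa_t(u/N)\,\lambda_s(du)\to0 .$$
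The variables $\tilde{\mathsf z}^N(t)$ are bounded in the closed linear span of $G$, so they tend to $0$ weakly in $L^2$. In particular $\mathbb E[\Lambda\tilde{\mathsf z}^N(t)]\to0$.

By (26), it follows that $|\mathbb E[\eta^N\mathsf z^N(t)]|\ge c(\log N)^{-1/2}$ for large $N$. On the other hand, $\mathbb E[\eta\,\mathsf z(t)]=0$. All four variables are bounded in $L^2$, so these two expectations differ by at most $C\,\mathcal W_2\big((\eta^N,\mathsf z^N),(\eta,\mathsf z)\big)$. This proves (ii).

**(iii)** By (1), on an extension of the probability space there are independent Brownian motions $B^1,B^2$ such that $\pi\sqrt\beta\,G(t)=I(\hat\lambda_t)$, where
$$I(g)=\int_0^\infty k^{-3/2}\big(\operatorname{Re}g(k)\,dB^1_k+\operatorname{Im}g(k)\,dB^2_k\big).$$
Let $\phi(k)=e^{ik}-1-ik\mathbf 1_{\{k\le1\}}$. For $t\ge1$,
$$\frac{\hat\lambda_t(k)}t=\frac{\phi(kt)}t-\phi(k)-ik\mathbf 1_{\{1/t<k\le1\}} .$$
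Hence, for $s\ge0$,
$$\pi\sqrt\beta\,e^{-s}G(e^s)=Y(s)-Y(0)+B(s),$$
where
$$Y(s)=I\big(e^{-s}\phi(e^s\,\cdot)\big),\qquad B(s)=-\int_{e^{-s}}^1k^{-1/2}dB^2_k .$$

The process $B$ is a standard Brownian motion. The Gaussian process $Y$ is stationary by scaling, and it has a continuous version because $G$ and $B$ do. Gaussian concentration on unit intervals and Borel–Cantelli give $Y(s)=O(\sqrt{\log s})$ almost surely. Theorem 1(a) and the law of the iterated logarithm for $B$ complete the proof. ∎
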